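\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ms}{M_{\rm sym}}
\newcommand{\Xs}{X_{\rm sym}}

\title[Finite-Time Blow-up for Anisotropic Fourth-Order NLS]{Finite-Time Blow-up for the Mass-Critical Nonlinear Schr\"odinger Equation with Anisotropic Fourth-Order Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on $\R^N$ with fourth-order dispersion in $k$ of the variables, at the critical power $|u|^{8/(2N-k)}u$ identified by Fibich, Ilan and Schochet. For every $1\le k\le N$, we prove that even or odd solutions of negative energy blow up in finite time when their mass is close to the Gagliardo--Nirenberg threshold of that symmetry class. The threshold is therefore sharp, and the corresponding ground states of the scale-invariant equation are strongly unstable. For data that are radial in each of several groups of variables, no restriction on the mass is needed. The proof localizes the virial identity separately in each group of variables. The resulting defect cannot control the nonlinear error at a fixed time, and we recover the missing control from Strichartz and local smoothing estimates on dyadic shells. Neither spatial decay nor spectral information on ground states is required.
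\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $N\ge2$. Fix a splitting $\R^N=\R^{d_1}\times\dots\times\R^{d_\ell}$, write $x=(x_1,\dots,x_\ell)$, and assign to each group of variables an order $m_j\in\{2,4\}$. We study the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
i\partial_tu&=Lu-|u|^{2\sigma}u,\\
u(0)&=u_0,
\end{aligned}
\right.
\label{eq:nls}
\end{equation}
where, for a constant $\mu\ge0$,
\begin{equation}
L=\sum_{j=1}^\ell L_j,\qquad
L_j=\begin{cases}\Delta_j^2-\mu\Delta_j,& m_j=4,\\ -\Delta_j,& m_j=2.\end{cases}
\label{eq:L}
\end{equation}
Here $\nabla_j$ and $\Delta_j$ act in $x_j$. Let $k\ge1$ be the total number of variables of order four. The power is always the mass-critical one:
\begin{equation}
\frac1\sigma=\sum_{j=1}^\ell\frac{d_j}{m_j},\quad\text{that is,}\quad \sigma=\frac4{2N-k},\qquad q:=2\sigma+2.
\label{eq:sigma}
\end{equation}

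Put $e_j(u):=|\nabla_j^2u|^2+\mu|\nabla_ju|^2$ if $m_j=4$, and $e_j(u):=|\nabla_ju|^2$ if $m_j=2$. The flow conserves the mass and the energy,
\[
M(u):=\|u\|_{L^2}^2,\qquad E(u):=\frac12\sum_j\int_{\R^N}e_j(u)\,dx-\frac1q\|u\|_{L^q}^q.
\]
The energy space $X$ is defined by
\[
\|u\|_X^2:=M(u)+H(u)<\infty,\qquad H(u):=\sum_j\|\nabla_j^{m_j/2}u\|_{L^2}^2.
\]

When the groups of order four are one-dimensional and $\mu=1$, equation \eqref{eq:nls} reads
\begin{equation}
i\partial_tu+\Delta u-\sum_{j=1}^k\partial_{x_j}^4u+|u|^{2\sigma}u=0.
\label{eq:FIS}
\end{equation}
This is the model of Fibich, Ilan and Schochet \cite{FIS}, which arises for ultrashort laser pulses and for fiber arrays. They identified the exponent \eqref{eq:sigma} through an anisotropic Gagliardo--Nirenberg inequality. They proved global existence for all smaller powers, and at the critical power for small mass, and they described the anisotropic collapse expected from that power on. With a single group, \eqref{eq:nls} is the mass-critical biharmonic NLS.

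We are interested in whether singularities form as soon as the variational argument for global existence fails. For the classical NLS they do, by Weinstein's sharp inequality \cite{Weinstein} and Glassey's variance identity \cite{Glassey}. The finite-variance assumption was removed for radial data by Ogawa and Tsutsumi \cite{OT} and, in the mass-critical case, for all data by Liu \cite{Liu}. Each of these arguments uses that the virial functional is the time derivative of a nonnegative quantity. That structure is lost in a direction of fourth-order dispersion.

For the biharmonic NLS, Boulenger and Lenzmann \cite{BL} compensated for this loss with radial symmetry. At the critical power they obtained finite-time blow-up for $\mu>0$, and blow-up in finite or infinite time for $\mu=0$. Gou \cite{Gou} treated cylindrically symmetric data. L.~Dinh \cite{LDinh} recently proved finite-time blow-up for radial data and $\mu=0$, and asked about the nonradial case.

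For anisotropic equations, Bouchel \cite{Bouchel} proved blow-up results in the supercritical range. The variance in the second-order variables is still available, but negative energy makes it concave only for powers $\sigma\ge2/(N-k)$. Accordingly, for $N=2$, $k=1$ and $\mu=0$, the negative-energy criterion of Georgiev and Gou \cite{GG} requires $\sigma\ge2$, whereas the critical value is $4/3$. Their instability theorem also excludes the critical power. Komada \cite{Komada} proved the existence of blow-up solutions in mass-supercritical and mass-critical cases. We know that paper only through its abstract, so we do not compare hypotheses and do not claim the first blow-up statement at the critical power. To our knowledge, it has remained open whether finite-time blow-up sets in at the variational threshold, and whether the critical ground states are unstable by finite-time blow-up.

We answer both questions for data of definite parity, for all $N$ and $k$. Let $\Xs$ be the set of $u\in X$ that are even or odd under $x\mapsto-x$. Consider the Gagliardo--Nirenberg inequality
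\begin{equation}
\frac2q\|u\|_{L^q}^q\le\left(\frac{M(u)}{K}\right)^{\sigma}H(u).
\label{eq:GN}
\end{equation}
Let $M_*$ be the largest $K$ for which it holds on $X$, and $\Ms$ the largest $K$ for which it holds on $\Xs$. We shall see that
\[
M_*\le\Ms<2M_*,\qquad\text{and}\qquad \Ms=M_*\ \text{ if }\sigma\in\mathbb N.
\]
Let $(-T_-,T_+)$ denote the maximal interval of existence in $X$. Our main theorem is as follows.

\begin{theorem}[Finite-time blow-up near the threshold]
\label{thm:main}
There exist $\alpha,C>0$, depending only on the numbers $d_j$ and $m_j$, with the following property. If $\mu\ge0$ and $u_0\in\Xs$ satisfies
\[
E(u_0)<0,\qquad M(u_0)\le\Ms+\alpha,
\]
then the solution of \eqref{eq:nls} blows up in finite time in both time directions, and
\begin{equation}
T_++T_-\le C\left(\frac1{|E(u_0)|}+\frac{\mu^2}{|E(u_0)|^2}\right).
\label{eq:lifespan}
\end{equation}
\end{theorem}

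The theorem allows one-dimensional groups, so it covers \eqref{eq:FIS} and the planar model of \cite{GG}. With a single group it gives a finite-time blow-up criterion for nonradial solutions of the biharmonic NLS. When rotations are available in every group, the restriction on the mass can be dropped.

\begin{theorem}[Finite-time blow-up at arbitrary mass]
\label{thm:radial}
Assume that $d_j\ge2$ for all $j$, and let $\mu\ge0$. If $u_0\in X$ is radial in each $x_j$ and $E(u_0)<0$, then \eqref{eq:lifespan} holds with a constant that depends also on $M(u_0)$.
\end{theorem}

For $\ell=1$, the finiteness of $T_\pm$ in Theorem~\ref{thm:radial} is the result of \cite{BL,LDinh}. Our concern is $\ell\ge2$, where the fixed-time estimates of those papers fail.

Theorem~\ref{thm:main} locates the onset of blow-up exactly.

\begin{corollary}[Sharp mass threshold]
\label{cor:threshold}
Let $\mu\ge0$. Every $u_0\in\Xs$ with $M(u_0)<\Ms$ generates a global solution that is bounded in $X$. Every number in $(\Ms,\Ms+\alpha]$ is the mass of a solution in $\Xs$ that blows up in finite time. If $\sigma\in\mathbb N$, then $M_*$ is the infimum of the masses of all finite-time blow-up solutions in $X$, symmetric or not.
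\end{corollary}

The last assertion applies, for instance, to the cubic equation \eqref{eq:FIS} with $N=3$ and $k=2$.

We call $Q\in\Xs$ a \emph{symmetric ground state} if $M(Q)=\Ms$ and $H(Q)=\frac2q\|Q\|_{L^q}^q$.

\begin{corollary}[Strong instability]
\label{cor:instability}
Let $\mu=0$. Symmetric ground states exist, and each of them generates a standing wave $e^{i\nu t}Q$ with $\nu>0$. Every neighborhood of $Q$ in $X$ contains data whose solutions blow up in finite time.
\end{corollary}

Blow-up just above the ground-state mass was proved by Merle and Rapha\"el \cite{MR} for the classical NLS, and by Park \cite{Park} for even solutions of the half-wave equation. Those works analyze the dynamics near the soliton in detail and also bound the blow-up rate. Our argument gives no rate. On the other hand, it uses neither uniqueness nor nondegeneracy of ground states, and the latter is not known for the anisotropic problem \cite{GG}.

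We now outline the proof. For $R>0$ we use, in each group of variables, the multiplier and the weight
\begin{equation}
\nabla_j\phi_j(x_j)=x_je^{-|x_j|^{m_j}/R},\qquad \omega_j(x_j)=1-e^{-|x_j|^{m_j}/R}.
\label{eq:weights}
\end{equation}
The associated virial functional and \emph{directional defect} are
\begin{equation}
\mathcal M_R(u):=\sum_j\frac1{m_j}\operatorname{Im}\int\overline u\,\nabla_j\phi_j\cdot\nabla_ju\,dx,\qquad
\mathcal D_R(u):=\sum_j\int\omega_je_j(u)\,dx.
\label{eq:MD}
\end{equation}
Exponential multipliers whose defect also bounds the virial functional, and so produces a Riccati inequality, are due to Nguyen and V.~D.~Dinh \cite{NDquadratic} in order two and to L.~Dinh \cite{LDinh} in order four. We also use the rule, stated in \cite{NDfractional}, that the weight should vanish at the origin to exactly the order of the dispersion.

In those papers the nonlinear error is absorbed by the defect at each fixed time. Here the error is $\sum_j\int\omega_j|u|^q\,dx$, and no such absorption is possible if $\ell\ge2$, however small the mass. Indeed, take a bump located near $|x_1|=R^{1/m_1}$, $x_2=0$, and compress it in $x_2$ at fixed mass. Then $\int\omega_1|u|^q\,dx\to\infty$, while $\mathcal D_R(u)$ stays bounded. One might try to couple the weights. However, if the multiplier in a second-order variable depends on a fourth-order variable, the virial identity acquires a term with one derivative in the former and three in the latter. The energy does not control this term.

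We prove instead an estimate that holds after integration in time. With
\[
\Theta_R:=R^{-1}+\mu R^{-1/2},
\]
it reads
\begin{equation}
\sum_j\int_I\int\omega_j|u|^q\,dx\,dt\le\delta\int_I\mathcal D_R(u)\,dt+C_\delta\Theta_R|I|+\delta.
\label{eq:spacetime}
\end{equation}
The point is that a cutoff in $x_j$ commutes with every $L_i$, $i\ne j$. Strichartz estimates then exploit the dispersion in all directions, at the price of derivatives in $x_j$ only. The idea of absorbing a virial error by exterior Strichartz estimates and a subdivision in time is due to Liu \cite{Liu}, who uses it outside a fixed ball where the localized variance keeps the mass small.

Three further points arise for \eqref{eq:nls}. The commutator contains three derivatives while the defect controls two, and we gain the missing one from local smoothing. The weights are positive arbitrarily close to the collapsing core, so the estimate must be summed over infinitely many dyadic shells, which the core may enter and leave at unknown times. Finally, no variance is available, and the smallness of the exterior mass comes from a variational argument.

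Together with the virial identity and the bound $\mathcal M_R^2\lesssim1+R\mathcal D_R$, estimate \eqref{eq:spacetime} shows that $y=-\mathcal M_R(u)$ satisfies
\[
y(t_2)-y(t_1)+1\ge\frac cR\int_{t_1}^{t_2}(1+y^2)\,dt
\]
for large $R$. This forces the lifespan to be $O(R)$.

\begin{remark}[Scope]
We do not prove that $\Ms=M_*$ for noninteger $\sigma$. This equality holds exactly when \eqref{eq:GN} has an even or odd optimizer on $X$. Parity is used only to keep the core at the origin. We do not treat data without symmetry, or supercritical powers.
\end{remark}

Section~\ref{sec:prelim} contains the variational lemmas, the linear estimates and the virial identity. Section~\ref{sec:weight} records the properties of the multipliers. The space-time estimate \eqref{eq:spacetime} is proved in Section~\ref{sec:defect}. Sections~\ref{sec:virial} and~\ref{sec:observable} bound the increment and the size of $\mathcal M_R$ in terms of the defect. The two theorems are proved in Section~\ref{sec:blowup} and the corollaries in Section~\ref{sec:instability}. The appendix treats the local theory.

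\section{Preliminaries}
\label{sec:prelim}

Outside the appendix, implicit constants depend only on the numbers $d_j$ and $m_j$ unless stated otherwise. In particular, they do not depend on $\mu$ or $R$.

\subsection{The Gagliardo--Nirenberg inequality and concentration}

The scaling
\begin{equation}
u^\lambda(x):=\lambda^{1/(2\sigma)}u(\lambda^{1/m_1}x_1,\dots,\lambda^{1/m_\ell}x_\ell)
\label{eq:scaling}
\end{equation}
preserves $M$ and multiplies both $H$ and $\|\cdot\|_{L^q}^q$ by $\lambda$. Let $P(\xi):=\sum_j|\xi_j|^{m_j}$. The set $\{P\le\lambda\}$ has measure $c\lambda^{1/\sigma}$, so $(1+P)^{-1/2}\in L^{q/\sigma}$. The Hausdorff--Young and H\"older inequalities give
\begin{equation}
\|u\|_{L^q}\lesssim\|\widehat u\|_{L^{q'}}\lesssim\|(1+P)^{-1/2}\|_{L^{q/\sigma}(\supp\widehat u)}\|u\|_X.
\label{eq:embedding}
\end{equation}
Applying this to $u^\lambda$ with $\lambda=M(u)/H(u)$, we obtain \eqref{eq:GN} for some $K>0$. Thus $0<M_*\le\Ms<\infty$.

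We say that a sequence $(u_n)\subset X$ is \emph{extremal at level $K$} if
\[
H(u_n)=1,\qquad \liminf_{n\to\infty}\frac2q\|u_n\|_{L^q}^q\ge1,\qquad \limsup_{n\to\infty}M(u_n)\le K.
\]
Multiplying near-optimizers of \eqref{eq:GN} by constants and rescaling them, we find extremal sequences in $X$ at level $M_*$ and in $\Xs$ at level $\Ms$. The next lemma is a concentration--compactness argument in the sense of Lions \cite{Lions}.

\begin{lemma}[Compactness in the symmetric class]
\label{lem:compact}
We have $\Ms<2M_*$. Every sequence in $\Xs$ that is extremal at level $\Ms$ has a subsequence converging in $X$ to a symmetric ground state.
\end{lemma}

\begin{proof}
\emph{Step 1: Nonvanishing.} Let $(u_n)$ be extremal at some level. By \eqref{eq:embedding}, there is a smooth frequency cutoff $\Pi$ with $\|\Pi u_n\|_{L^q}\ge c>0$ for large $n$. Since $\Pi u_n$ is bounded in $L^2$, there are points $z_n$ with $|\Pi u_n(z_n)|\ge c'>0$. Along a subsequence, $u_n(\cdot+z_n)$ therefore converges weakly in $X$ to some $V\ne0$. As $X\subset H^1$, we may assume that it also converges almost everywhere.

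\medskip
\noindent\emph{Step 2: An optimizer on $X$.} Let $(u_n)$ be extremal at level $K=M_*$, and set $r_n:=u_n(\cdot+z_n)-V$. The quantities $M$ and $H$ split between $V$ and $r_n$ up to $o(1)$. So does $\|\cdot\|_{L^q}^q$, by the Brezis--Lieb lemma \cite{BrL}. Apply \eqref{eq:GN} to $V$ and $r_n$. With $s:=M(V)/K\in(0,1]$, we get
\[
1\le s^\sigma H(V)+(1-s)^\sigma(1-H(V)),\qquad 0<H(V)\le1.
\]
This forces $s=1$ and $H(V)=1$. Hence $r_n\to0$ in $X$, and
\begin{equation}
M(V)=K,\qquad H(V)=\frac2q\|V\|_{L^q}^q=1.
\label{eq:optimizer}
\end{equation}

\medskip
\noindent\emph{Step 3: The strict inequality.} Translate $V$ so that the origin is a density point of $\{V\ne0\}$. Put $\widetilde V(x):=V(-x)$ and $W_\pm:=V\pm\widetilde V\in\Xs$. Then $V\widetilde V\ne0$ on a set of positive measure. The triangle inequality in $L^{q/2}$ gives
\[
\|W_+\|_{L^q}^2+\|W_-\|_{L^q}^2\ge2\big\||V|^2+|\widetilde V|^2\big\|_{L^{q/2}}>2\big(2\|V\|_{L^q}^q\big)^{2/q}.
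\]
We also have $M(W_+)+M(W_-)=4M_*$ and $H(W_+)+H(W_-)=4$. By \eqref{eq:optimizer}, inequality \eqref{eq:GN} on $\Xs$, and H\"older's inequality,
\[
2^{1+2/q}<\sum_\pm\left(\frac{M(W_\pm)}{\Ms}\right)^{1-2/q}H(W_\pm)^{2/q}\le4\left(\frac{M_*}{\Ms}\right)^{1-2/q}.
\]
Thus $\Ms<2M_*$.

\medskip
\noindent\emph{Step 4: Exclusion of two bumps.} Let $(u_n)\subset\Xs$ be extremal at level $\Ms$. We may assume that $u_n(-x)=\tau u_n(x)$ with a fixed sign $\tau$. Take $z_n$ and $V$ from Step~1, and suppose that $|z_n|\to\infty$ along a subsequence. Then
\[
r_n(x):=u_n(x)-V(x-z_n)-\tau V(-x-z_n)
\]
belongs to $\Xs$. Applying the splitting of Step~2 first at $z_n$ and then at $-z_n$, we obtain $2M(V)\le\Ms$, $2H(V)\le1$, and
\[
1\le\left(\frac{M(V)}{M_*}\right)^\sigma2H(V)+\left(1-\frac{2M(V)}{\Ms}\right)^\sigma(1-2H(V)).
\]
By Step~3, $0<M(V)<M_*$. The right-hand side is then a convex combination of two numbers smaller than one, which is a contradiction.

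Hence $(z_n)$ is bounded, and a subsequence of $(u_n)$ itself has a nonzero weak limit. This limit and the remainder both have parity $\tau$. The argument of Step~2, with $K=\Ms$, completes the proof.
\end{proof}

\begin{lemma}[Concentration at the origin]
\label{lem:concentration}
For every $\varepsilon>0$ there exist $A\ge1$ and $0<\alpha\le2M_*-\Ms$, independent of $\mu$, with the following property. If $u\in\Xs$, $E(u)<0$ and $M(u)\le\Ms+\alpha$, then
\[
\int_{\{|x_j|^{m_j}H(u)\ge A\}}|u|^2\,dx\le\varepsilon,\qquad j=1,\dots,\ell.
\]
\end{lemma}

\begin{proof}
Negative energy implies $H(u)<\frac2q\|u\|_{L^q}^q$. This inequality, the mass and the conclusion are all invariant under \eqref{eq:scaling}. If the lemma failed, taking $A=n$ and $\alpha\to0$ would give a sequence in $\Xs$, extremal at level $\Ms$, with mass at least $\varepsilon$ in $\{|x|\ge n^{1/4}\}$. This contradicts Lemma~\ref{lem:compact}.
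\end{proof}

\subsection{Strichartz and local smoothing estimates}

In the next lemma, $L$ may be the operator \eqref{eq:L} of any splitting of any Euclidean space such that $\kappa:=\sum_jd_j/m_j\le1/\sigma$. We keep $\sigma$ and $q$ fixed and define $p\in[q,\infty)$ by
\[
\frac1p=\kappa\left(\frac12-\frac1q\right).
\]
For the operator in \eqref{eq:nls} we have $p=q$.

\begin{lemma}[Linear estimate]
\label{lem:linear}
Let $J$ be a compact interval, $t_0\in J$ and $r>0$. Let $w\in C(J;L^2)$ solve
\[
i\partial_tw=Lw+f+g+r^{-1}\operatorname{div}_jh.
\]
Assume either that $h=0$, or that $m_j=4$, $|J|\le r^4$ and $h$ is supported in $\{|x_j|\le4r\}$. Then, with time norms taken over $J$,
\[
\|w\|_{L^p_tL^q_x}\lesssim\|w(t_0)\|_{L^2}+\|f\|_{L^{p'}_tL^{q'}_x}+\|g\|_{L^1_tL^2_x}+\|h\|_{L^2_tL^2_x}.
\]
\end{lemma}

\begin{proof}
The kernel of $e^{-itL_j}$ is bounded by $C|t|^{-d_j/m_j}$ for all $t\ne0$. For $m_j=4$ and $\mu\in\{0,1\}$ this is proved in \cite{BKS}, and scaling gives the same constant for every $\mu>0$. Hence $\|e^{-itL}\|_{L^1\to L^\infty}\lesssim|t|^{-\kappa}$. The abstract Strichartz theorem \cite[Theorem 1.2]{KT} then handles $w(t_0)$, $f$ and $g$.

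For $h$ we use the smoothing argument of \cite{KPV}. Let $y$ be one coordinate of $x_j$ and $\zeta$ its dual variable. We claim that
\begin{equation}
\|r^{-1}\partial_ye^{-itL}v\|_{L^2(J\times\{|y|\le4r\})}\lesssim\|v\|_{L^2}.
\label{eq:smoothing}
\end{equation}
If $\widehat v$ is supported in $\{|\zeta|\le1/r\}$, the left-hand side is at most $r^{-2}|J|^{1/2}\|v\|_{L^2}\le\|v\|_{L^2}$. Suppose next that $\widehat v$ is supported in one of the half-spaces $\{\pm\zeta>1/r\}$. There the symbol $\Lambda(\xi)$ of $L$ is monotone in $\zeta$, with
\[
|\partial_\zeta\Lambda|=(4|\xi_j|^2+2\mu)|\zeta|\ge4|\zeta|^3.
\]
Fix $y$ and let $x'$ denote the other coordinates. The change of variables $\zeta\mapsto\Lambda$ and Plancherel's theorem in $(t,x')$ give
\[
\int_\R\int|\partial_ye^{-itL}v|^2\,dx'\,dt=c\int\frac{\zeta^2}{|\partial_\zeta\Lambda|}|\widehat v|^2\,d\xi\lesssim r\|v\|_{L^2}^2.
\]
Integration over $|y|\le4r$ proves \eqref{eq:smoothing}.

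By the dual of \eqref{eq:smoothing} and the homogeneous Strichartz estimate, the map
\[
h\longmapsto\int_Je^{-i(t-s)L}r^{-1}\operatorname{div}_j\big(\mathbf 1_{\{|x_j|\le4r\}}h(s)\big)\,ds
\]
is bounded from $L^2_tL^2_x$ to $L^p_tL^q_x$. Since $p>2$, the Christ--Kiselev lemma \cite{CK} gives the same bound with $\int_J$ replaced by $\int_{t_0}^t$. (One applies it with a smooth frequency cutoff in the kernel and then removes the cutoff.)
\end{proof}

\subsection{Local theory and the virial identity}

Let $\phi=\phi(x_j)$ be smooth and real, with all derivatives of positive order bounded. Subscripts $a,b,c$ denote derivatives in the coordinates of $x_j$ and are summed. Define
\begin{align*}
\mathcal K_2(\phi,u)&:=\int\Big(2\phi_{ab}u_a\overline{u_b}-\tfrac12\Delta_j^2\phi\,|u|^2\Big)dx,\\
\mathcal K_4(\phi,u)&:=\int\Big(4\phi_{ab}u_{ac}\overline{u_{bc}}-2(\Delta_j\phi)_{ab}u_a\overline{u_b}-\Delta_j^2\phi\,|\nabla_ju|^2+\tfrac12\Delta_j^3\phi\,|u|^2\Big)dx.
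\end{align*}
Set $\mathcal K^{(j)}:=\mathcal K_2$ if $m_j=2$, and $\mathcal K^{(j)}:=\mathcal K_4+\mu\mathcal K_2$ if $m_j=4$.

\begin{proposition}[Local theory and virial identity]
\label{prop:local}
For every $u_0\in X$, problem \eqref{eq:nls} has a unique maximal solution $u\in C((-T_-,T_+);X)$. It conserves mass and energy, and $\|u(t)\|_X\to\infty$ at each finite endpoint. For $\phi$ as above and $-T_-<t_1\le t_2<T_+$,
\begin{equation}
\left[\operatorname{Im}\int\overline u\,\nabla_j\phi\cdot\nabla_ju\,dx\right]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\left(\mathcal K^{(j)}(\phi,u)-\frac\sigma{\sigma+1}\int\Delta_j\phi\,|u|^q\,dx\right)dt.
\label{eq:virial}
\end{equation}
\end{proposition}

Special cases can be found in \cite{Bouchel,BL,GG}, and we give a proof in Appendix~\ref{app:local}. By uniqueness, the flow preserves parity and radial symmetry in each $x_j$.

\section{The directional localization and its geometry}
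\label{sec:weight}

Let $\phi_j$ and $\omega_j$ be as in \eqref{eq:weights}. They are smooth because $m_j$ is even, and
\begin{equation}
\omega_j\simeq\min\{|x_j|^{m_j}/R,\,1\}.
\label{eq:omega-size}
\end{equation}
For a single group, the next two lemmas are essentially contained in \cite{NDquadratic,LDinh}.

\begin{lemma}[Geometry of the multipliers]
\label{lem:geometry}
For every $j$ and every $R>0$,
\begin{equation}
\nabla_j^2\phi_j\le(1-\omega_j)\,\mathrm{Id},\qquad
0\le d_j-\Delta_j\phi_j\le(d_j+m_j)\omega_j,\qquad
|\nabla_j\phi_j|^{m_j}\lesssim R\omega_j.
\label{eq:geometry}
\end{equation}
If $m_j=2$, then $|\nabla_j^4\phi_j|\lesssim R^{-1}$. If $m_j=4$, then $|\nabla_j^4\phi_j|\lesssim R^{-1/2}\omega_j^{1/2}$ and $|\nabla_j^6\phi_j|\lesssim R^{-1}$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Put $s=|x_j|^{m_j}$. The Hessian of $\phi_j$ has radial eigenvalue $(1-m_js)e^{-s}$, and its other eigenvalues, if any, equal $e^{-s}=1-\omega_j$. This gives the first inequality, as well as
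\[
d_j-\Delta_j\phi_j=d_j\omega_j+m_jse^{-s}.
\]
The second and third inequalities follow from $se^{-s}\le1-e^{-s}$. All derivatives of $\nabla_j\phi_j$ are bounded. If $m_j=4$, then $\nabla_j\phi_j-x_j$ vanishes to fifth order at the origin, so $|\nabla_j^4\phi_j|\lesssim\min\{|x_j|^2,1\}\simeq\omega_j^{1/2}$.
\end{proof}

\begin{lemma}[Weighted gradient bound]
\label{lem:gradient}
If $m_j=4$ and $u\in X$, then
\[
\int\omega_j^{1/2}|\nabla_ju|^2\,dx\lesssim M(u)^{1/2}\mathcal D_R(u)^{1/2}+R^{-1/2}M(u).
\]
\end{lemma}

\begin{proof}
The function $\psi:=|x_j|^2/(R^{1/2}+|x_j|^2)$ satisfies $\psi\simeq\omega_j^{1/2}$ and $|\Delta_j\psi|\lesssim R^{-1/2}$. Apply the Cauchy--Schwarz inequality in the identity
\[
\int\psi|\nabla_ju|^2\,dx=-\operatorname{Re}\int\psi\,\overline u\,\Delta_ju\,dx+\frac12\int\Delta_j\psi\,|u|^2\,dx.\qedhere
\]
\end{proof}

\section{The directional defect and the space-time estimate}
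\label{sec:defect}

In this section $u$ is a solution of \eqref{eq:nls}, and all time intervals are compact subintervals of its lifespan. We fix a group $j$ and write $m=m_j$.

\subsection{Dyadic shells}

For $n\ge0$ let $r_n:=2^{-n}R^{1/m}$, and set
\[
\Omega_0:=\{|x_j|\ge r_0\},\qquad \Omega_n:=\{r_n\le|x_j|<2r_n\}\quad(n\ge1).
\]
These are subsets of $\R^N$, unbounded in the other groups of variables. Let $\Omega_n^*:=\Omega_{n-1}\cup\Omega_n\cup\Omega_{n+1}$, with $\Omega_{-1}:=\emptyset$. Choose smooth radial cutoffs $\chi_n(x_j)\in[0,1]$ that equal one on $\Omega_n$ and are supported in $\Omega_n^*$. We require that their derivatives of order $i\ge1$ be $O(r_n^{-i})$ and supported in $\{|x_j|\le4r_n\}$.

The natural time scale on the $n$th shell is $1/\theta_n$, where
\[
\theta_n:=r_n^{-4}+\mu r_n^{-2}\quad\text{if }m=4,\qquad \theta_n:=r_n^{-2}\quad\text{if }m=2.
\]
Define the local energy
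\[
b_n(t):=\int_{\Omega_n^*}\big(e_j(u(t))+\theta_n|u(t)|^2\big)\,dx.
\]
For an interval $J$, put
\begin{align*}
S_n(J)&:=\int_J\int_{\Omega_n}|u|^q\,dx\,dt,& B_n(J)&:=\int_Jb_n(t)\,dt,\\
S_n^*(J)&:=\int_J\int_{\Omega_n^*}|u|^q\,dx\,dt,& \beta_n(J)&:=\min_{t\in J}\|\chi_nu(t)\|_{L^2}^2.
\end{align*}
By \eqref{eq:omega-size}, $\omega_j\simeq2^{-nm}$ on $\Omega_n^*$. Moreover, $2^{-nm}\theta_n\le\Theta_R$, and each point lies in at most three of the sets $\Omega_n^*$. Therefore
\begin{gather}
\sum_n2^{-nm}S_n(J)\simeq\sum_n2^{-nm}S_n^*(J)\simeq\int_J\int\omega_j|u|^q\,dx\,dt<\infty,
\label{eq:sumS}\\
\sum_n2^{-nm}B_n(J)\lesssim\int_J\mathcal D_R(u)\,dt+\Theta_RM(u_0)|J|.
\label{eq:sumB}
\end{gather}

\subsection{Estimates on one shell}

\begin{lemma}[Localized Strichartz estimate]
\label{lem:shell}
There exists $\eta\in(0,1]$ with the following property. If $\theta_n|J|\le1$ and $S_n^*(J)\le\eta$, then
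\begin{equation}
S_n(J)\lesssim\big(\beta_n(J)+B_n(J)\big)^{1+\sigma}.
\label{eq:shell}
\end{equation}
If in addition $d_j\ge2$ and $u$ is radial in $x_j$, then
\begin{equation}
S_n(J)\lesssim(\theta_n|J|)^{\gamma q}\big(\beta_n(J)+B_n(J)\big)^{1+\sigma},\qquad \gamma:=\frac{d_j-1}m\left(\frac12-\frac1q\right)>0.
\label{eq:shell-radial}
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$.

\medskip
\noindent\emph{Step 1: The commutator.} The function $w=\chi u$ solves
\[
i\partial_tw=Lw-|u|^{2\sigma}w-[L_j,\chi]u.
\]
We claim that $-[L_j,\chi]u=g+r^{-1}\operatorname{div}_jh$, where $h$ is supported in $\{|x_j|\le4r\}$, $h=0$ if $m=2$, and
\begin{equation}
\|g(t)\|_{L^2}^2\lesssim\theta b(t),\qquad \|h(t)\|_{L^2}^2\lesssim b(t).
\label{eq:gh}
\end{equation}
For $m=2$, take $g=2\nabla_j\chi\cdot\nabla_ju+(\Delta_j\chi)u$.

For $m=4$, the commutator $[\Delta_j^2,\chi]u$ is a sum of products in which $i\le3$ derivatives fall on $u$ and $4-i$ fall on $\chi$. When $i=1$ or $i=3$, we use the product rule to move one derivative from $u$ to the outside. After adding the term $-\mu[\Delta_j,\chi]u$, we obtain the required decomposition with
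\[
|g|\lesssim r^{-2}|\nabla_j^2u|+\mu r^{-1}|\nabla_ju|+\theta|u|,\qquad |h|\lesssim|\nabla_j^2u|+r^{-2}|u|.
\]
Both functions are supported in $\supp\nabla_j\chi\subset\Omega^*$. Since $\theta=r^{-4}+\mu r^{-2}$, this proves \eqref{eq:gh}.

\medskip
\noindent\emph{Step 2: Proof of \eqref{eq:shell}.} From $\theta|J|\le1$ we get $|J|\le r^m$ and
\[
\|g\|_{L^1_tL^2_x}+\|h\|_{L^2_tL^2_x}\lesssim B(J)^{1/2}.
\]
Apply Lemma~\ref{lem:linear} with $t_0$ a time at which $\beta(J)$ is attained. By H\"older's inequality,
\[
\|\chi u\|_{L^q(J\times\R^N)}\lesssim\beta(J)^{1/2}+B(J)^{1/2}+S^*(J)^{2\sigma/q}\|\chi u\|_{L^q(J\times\R^N)}.
\]
The left-hand side is finite because $u\in C(J;X)$. For small $\eta$ we absorb the last term and obtain \eqref{eq:shell}.

\medskip
\noindent\emph{Step 3: Proof of \eqref{eq:shell-radial}.} Put $\rho=|x_j|$ and $U=\rho^{(d_j-1)/2}u$. Let $\widetilde L$ be obtained from $L$ by replacing $\Delta_j$ with $\partial_\rho^2$. On radial functions,
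\[
\rho^{(d_j-1)/2}\Delta_j\,\rho^{-(d_j-1)/2}=\partial_\rho^2-c\rho^{-2},\qquad c=\tfrac14(d_j-1)(d_j-3).
\]
Hence $i\partial_tU=\widetilde LU+\mathcal EU-|u|^{2\sigma}U$ for $\rho>0$. Here $\mathcal E=c\rho^{-2}$ if $m=2$, while for $m=4$
\[
\mathcal E=-2c\rho^{-2}\partial_\rho^2+4c\rho^{-3}\partial_\rho+(c^2-6c)\rho^{-4}+\mu c\rho^{-2}.
\]
If $m=4$, the identity $|\nabla_j^2u|^2=|u_{\rho\rho}|^2+(d_j-1)\rho^{-2}|u_\rho|^2$ shows that
\[
|U_{\rho\rho}|^2+(\rho^{-2}+\mu)|U_\rho|^2+\theta|U|^2\lesssim\rho^{d_j-1}\big(e_j(u)+\theta|u|^2\big),\qquad \rho\ge r/2.
\]
If $m=2$, the same bound holds for $|U_\rho|^2+\theta|U|^2$.

Extend $w:=\chi U$ by zero to $\rho\le0$, and regard it as a function on $\R\times\R^{N-d_j}$. Repeating Step~1 and including $\chi\mathcal EU$ in $g$, we find
\[
i\partial_tw=\widetilde Lw-|u|^{2\sigma}w+g+r^{-1}\partial_\rho h,
\]
where $g$ and $h$ again satisfy \eqref{eq:gh}. For $\widetilde L$ we have $\kappa=1/\sigma-(d_j-1)/m$, so Lemma~\ref{lem:linear} applies with $1/p=1/q-\gamma$. Since $\rho\ge r/2$ on the support of $\chi$, H\"older's inequality in time gives
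\begin{align*}
\|\chi u\|_{L^q(J\times\R^N)}&\lesssim(|J|/r^m)^\gamma\|w\|_{L^p_tL^q},\\
\big\||u|^{2\sigma}w\big\|_{L^{p'}_tL^{q'}}&\lesssim(|J|/r^m)^\gamma\big\||u|^{2\sigma}\chi u\big\|_{L^{q'}(J\times\R^N)}.
\end{align*}
As $|J|/r^m\le\theta|J|\le1$, the absorption of Step~2 now yields \eqref{eq:shell-radial}.
\end{proof}

\subsection{Summation over time and scales}

\begin{proposition}[Space-time absorption of the nonlinear error]
\label{prop:spacetime}
For every $\delta>0$ there exists $\alpha\in(0,2M_*-\Ms]$ with the following property. Let $u_0$ satisfy the hypotheses of Theorem~\ref{thm:main} with this $\alpha$, or those of Theorem~\ref{thm:radial}. Then \eqref{eq:spacetime} holds for every $R>0$ and every compact subinterval $I$ of the lifespan. The constant $C_\delta$ depends only on $\delta$ and the numbers $d_j,m_j$, and in the second case on $M(u_0)$.
\end{proposition}

\begin{proof}
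After replacing $\delta$ by $\delta/\ell$, it suffices to treat one group $j$. In Steps 1--3 we assume the hypotheses of Theorem~\ref{thm:main}. Let $0<\varepsilon\le\eta$, to be chosen below, and take $A$ and $\alpha$ from Lemma~\ref{lem:concentration}. Then $M(u_0)\le2M_*$, and that lemma applies to $u(t)$ for every $t$.

\medskip
\noindent\emph{Step 1: Subdivision in time.} Fix $n$. Starting from the left endpoint, divide $I$ into consecutive intervals $J$ that are maximal subject to
\begin{equation}
\theta_n|J|\le1,\qquad B_n(J)\le\varepsilon,\qquad S_n^*(J)\le\eta.
\label{eq:stopping}
\end{equation}
On every interval except possibly the last, one of these is an equality. In particular, there are finitely many intervals. Let
\[
Z_n:=\{t\in I:(r_n/2)^mH(u(t))<A\}
\]
be the set of times at which the core may reach the $n$th shell.

Suppose that $J\not\subset Z_n$. Lemma~\ref{lem:concentration}, applied at a single time in $J\setminus Z_n$, gives $\beta_n(J)\le\varepsilon$. By \eqref{eq:shell},
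\[
S_n(J)\lesssim\varepsilon^\sigma\big(\beta_n(J)+B_n(J)\big).
\]
We bound $\beta_n(J)$ according to which condition in \eqref{eq:stopping} is an equality.
\begin{itemize}
\item If $\theta_n|J|=1$, then $\beta_n(J)\le\theta_n\int_J\|\chi_nu\|_{L^2}^2\,dt\le B_n(J)$.
\item If $B_n(J)=\varepsilon$, then $\beta_n(J)\le B_n(J)$.
\item If $S_n^*(J)=\eta$, then $\beta_n(J)\le\varepsilon\le S_n^*(J)$.
\end{itemize}
On the last interval we use $\beta_n(J)\le\varepsilon\le1$. Summing over all $J$, including those contained in $Z_n$, we arrive at
\begin{equation}
S_n(I)\le C\varepsilon^\sigma\big(B_n(I)+S_n^*(I)+1\big)+\int_{Z_n}\|u(t)\|_{L^q}^q\,dt.
\label{eq:one-scale}
\end{equation}

\medskip
\noindent\emph{Step 2: The contribution of the core.} Since $r_n^m=2^{-nm}R$, the condition $t\in Z_n$ means that $2^{-nm}<2^mA/(RH(u(t)))$. Summing a geometric series and using \eqref{eq:GN}, we obtain for each $t\in I$
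\begin{equation}
\sum_{n:\,t\in Z_n}2^{-nm}\|u(t)\|_{L^q}^q\lesssim\frac{A}{R}\,\frac{\|u(t)\|_{L^q}^q}{H(u(t))}\lesssim\frac AR.
\label{eq:core}
\end{equation}

\medskip
\noindent\emph{Step 3: Absorption.} Put $\mathcal S:=\int_I\int\omega_j|u|^q\,dx\,dt$, which is finite. Multiply \eqref{eq:one-scale} by $2^{-nm}$ and sum over $n\ge0$. By \eqref{eq:sumS}, \eqref{eq:sumB} and \eqref{eq:core},
\[
\mathcal S\le C\varepsilon^\sigma\left(\mathcal S+\int_I\mathcal D_R(u)\,dt+\Theta_R|I|+1\right)+\frac{CA}R|I|,
\]
where $C$ does not depend on $\varepsilon$. Choosing $\varepsilon$ so that $C\varepsilon^\sigma\le\frac12\min\{1,\delta\}$ gives the claim.

\medskip
\noindent\emph{Step 4: Radial data of arbitrary mass.} Assume now the hypotheses of Theorem~\ref{thm:radial}, and write $M=M(u_0)$. For $0<\varepsilon\le1$, replace \eqref{eq:stopping} by
\[
\theta_n|J|\le\varepsilon,\qquad B_n(J)\le1,\qquad S_n^*(J)\le\eta.
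\]
Since $\beta_n(J)\le M$, estimate \eqref{eq:shell-radial} gives
\[
S_n(J)\le C_M\varepsilon^{\gamma q}\big(\beta_n(J)+B_n(J)\big)
\]
on every interval. In the three cases of equality, $\beta_n(J)$ is bounded respectively by
\[
\varepsilon^{-1}\theta_n\int_J\int_{\Omega_n^*}|u|^2\,dx\,dt,\qquad MB_n(J),\qquad M\eta^{-1}S_n^*(J).
\]
On the last interval it is at most $M$. We sum over $J$, and then over $n$ with the weights $2^{-nm}$. Using $2^{-nm}\theta_n\le\Theta_R$, we find
\[
\mathcal S\le C_M\varepsilon^{\gamma q}\left(\mathcal S+\int_I\mathcal D_R(u)\,dt+\varepsilon^{-1}\Theta_R|I|+1\right).
\]
The claim follows on taking $\varepsilon$ small in terms of $M$ and $\delta$.
\end{proof}

\section{Localized anisotropic virial inequality}
\label{sec:virial}

From now on, $\alpha$ is the number given by Proposition~\ref{prop:spacetime} for $\delta=1/(4N+4)$.

\begin{proposition}[Integrated virial inequality]
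\label{prop:virial}
Under the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:radial}, for all $R>0$ and $-T_-<t_1\le t_2<T_+$,
\[
\mathcal M_R(u(t_2))-\mathcal M_R(u(t_1))\le1+\int_{t_1}^{t_2}\left(2E(u_0)+C_0\Theta_R-\frac12\mathcal D_R(u(t))\right)dt.
\]
The constant $C_0$ depends only on the numbers $d_j,m_j$, and in the second case on $M(u_0)$.
\end{proposition}

\begin{proof}
Use \eqref{eq:virial} with $\phi=\phi_j$, divide by $m_j$, and sum over $j$. Write $M=M(u_0)$. If $m_j=2$, Lemma~\ref{lem:geometry} gives
\[
\frac12\mathcal K^{(j)}(\phi_j,u)\le\int(1-\omega_j)e_j(u)\,dx+CR^{-1}M.
\]
If $m_j=4$, Lemmas~\ref{lem:geometry} and~\ref{lem:gradient} give
\begin{align*}
\frac14\mathcal K^{(j)}(\phi_j,u)
&\le\int(1-\omega_j)\Big(|\nabla_j^2u|^2+\frac\mu2|\nabla_ju|^2\Big)dx+\frac C{R^{1/2}}\int\omega_j^{1/2}|\nabla_ju|^2\,dx+C\Theta_RM\\
&\le\int(1-\omega_j)e_j(u)\,dx+\frac1{4\ell}\mathcal D_R(u)+C\Theta_RM.
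\end{align*}
For the nonlinear terms, \eqref{eq:sigma} implies $\frac\sigma{\sigma+1}\sum_jd_j/m_j=2/q$. Hence, by \eqref{eq:geometry},
\[
-\frac\sigma{\sigma+1}\sum_j\frac1{m_j}\int\Delta_j\phi_j\,|u|^q\,dx\le-\frac2q\|u\|_{L^q}^q+(N+1)\sum_j\int\omega_j|u|^q\,dx.
\]
The unweighted terms add up to $2E(u_0)$. The integrand in time is therefore at most
\[
2E(u_0)-\frac34\mathcal D_R(u)+C\Theta_RM+(N+1)\sum_j\int\omega_j|u|^q\,dx.
\]
Integrate over $[t_1,t_2]$ and apply \eqref{eq:spacetime} to the last term.
\end{proof}

\section{The virial--defect estimate}
\label{sec:observable}

The $j$th term of $\mathcal M_R$ involves derivatives in $x_j$ only, so the directional defect controls it at each fixed time.

\begin{proposition}[Virial--defect estimate]
\label{prop:observable}
For every $u\in X$ and $R>0$,
\[
|\mathcal M_R(u)|^2\lesssim M(u)\big(M(u)+R\mathcal D_R(u)\big).
\]
\end{proposition}

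\begin{proof}
By the Cauchy--Schwarz inequality, it is enough to show that
\[
\int|\nabla_j\phi_j|^2|\nabla_ju|^2\,dx\lesssim M(u)+R\mathcal D_R(u)
\]
for each $j$. If $m_j=2$, this follows from $|\nabla_j\phi_j|^2\lesssim R\omega_j$. If $m_j=4$, then $|\nabla_j\phi_j|^2\lesssim R^{1/2}\omega_j^{1/2}$, and Lemma~\ref{lem:gradient} bounds the integral by a multiple of $(M(u)R\mathcal D_R(u))^{1/2}+M(u)$.
\end{proof}

\section{Proof of finite-time blow-up}
\label{sec:blowup}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:radial}]
Write $E(u_0)=-e<0$ and set
\[
R:=C_1\left(\frac1e+\frac{\mu^2}{e^2}\right).
\]
Then $\Theta_R\le(C_1^{-1}+C_1^{-1/2})e$. Fix $C_1\ge1$, depending only on $C_0$, so that $C_0\Theta_R\le e$. Note that $e\ge1/R$.

The function $y(t):=-\mathcal M_R(u(t))$ is continuous on the lifespan. Propositions~\ref{prop:virial} and~\ref{prop:observable} give
\begin{equation}
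y(t_2)-y(t_1)+1\ge\frac1{2R}\int_{t_1}^{t_2}\big(1+R\mathcal D_R(u)\big)\,dt\ge\frac cR\int_{t_1}^{t_2}(1+y^2)\,dt
\label{eq:riccati}
\end{equation}
for all $t_1\le t_2$ in the lifespan. Here $c>0$ has the same dependence as $C_0$.

Let $t_0$ be any time in the lifespan, and suppose first that $y(t_0)\ge0$. For $t_0\le t<T_+$, put
\[
z(t):=\frac cR\int_{t_0}^t(1+y^2)\,ds.
\]
By \eqref{eq:riccati}, $y\ge z-1$. Hence $z'\ge\frac cR\big(1+(z-1)_+^2\big)$, and
\[
\frac cR(t-t_0)\le\int_0^\infty\frac{dz}{1+(z-1)_+^2}=1+\frac\pi2.
\]
Thus $T_+-t_0\le(1+\pi/2)R/c$. If $y(t_0)\le0$, we apply the same argument to $-y(-t)$, which also satisfies \eqref{eq:riccati}. This gives $t_0+T_-\le(1+\pi/2)R/c$.

Every point of the lifespan therefore lies within $(1+\pi/2)R/c$ of one of its endpoints. It follows that $T_++T_-\le(2+\pi)R/c$, which is \eqref{eq:lifespan}.
\end{proof}

\section{The sharp threshold and strong instability}
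\label{sec:instability}

Symmetric ground states exist by Lemma~\ref{lem:compact}. We first compare the two thresholds. The use of rearrangement in Fourier space for this purpose goes back to \cite{BL}; see also \cite{GG}.

\begin{lemma}[Integer powers]
\label{lem:integer}
If $\sigma\in\mathbb N$, then $\Ms=M_*$.
\end{lemma}

\begin{proof}
Let $u\in X$. Since $q$ is an even integer and $\widehat u\in L^{q'}$, we have $\|u\|_{L^q}^q\le\mathcal I(|\widehat u|)$, with equality if $\widehat u\ge0$. Here
\[
\mathcal I(f):=c\int f(\xi^{(1)})\cdots f(\xi^{(q-1)})\,f(\xi^{(1)}-\xi^{(2)}+\dots+\xi^{(q-1)})\,d\xi^{(1)}\cdots d\xi^{(q-1)}
\]
for a suitable constant $c$.

Replace $f=|\widehat u|$ by its symmetric decreasing rearrangement in one scalar coordinate. This preserves $\|f\|_{L^2}$. It does not increase $\int Pf^2$, because $P$ is even and increasing in the modulus of that coordinate. It does not decrease $\mathcal I(f)$, by the one-dimensional Brascamp--Lieb--Luttinger inequality \cite{BLL} applied with the other coordinates fixed. It also preserves evenness in each of the other coordinates.

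After $N$ such steps we obtain the Fourier transform of an even function $v\in X$ with
\[
M(v)=M(u),\qquad H(v)\le H(u),\qquad \|v\|_{L^q}\ge\|u\|_{L^q}.
\]
Hence \eqref{eq:GN} holds on all of $X$ with $K=\Ms$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $u_0\in\Xs$ and $M(u_0)<\Ms$, then \eqref{eq:GN} and the conservation laws give
\[
\big(1-(M(u_0)/\Ms)^\sigma\big)H(u(t))\le2E(u_0).
\]
The solution is therefore bounded in $X$, and it is global by Proposition~\ref{prop:local}. The same argument applies to every $u_0\in X$ with $M(u_0)<M_*$.

Next, let $Q$ be a symmetric ground state and let $1<s^2\le1+\alpha/\Ms$. The function $sQ^\lambda$ belongs to $\Xs$ and has mass $s^2\Ms$. Its energy is
\begin{equation}
E(sQ^\lambda)=\frac\lambda2(s^2-s^q)H(Q)+\frac\mu2s^2\lambda^{1/2}\sum_{j:\,m_j=4}\|\nabla_jQ\|_{L^2}^2,
\label{eq:energy-Q}
\end{equation}
which is negative for large $\lambda$. By Theorem~\ref{thm:main}, the corresponding solution blows up in finite time. The last assertion follows from Lemma~\ref{lem:integer}.
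\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:instability}]
A symmetric ground state $Q$ minimizes
\[
v\longmapsto(M(v)/\Ms)^\sigma H(v)-\frac2q\|v\|_{L^q}^q
\]
among functions of its own parity. Since $\mu=0$, the equation
\[
LQ+\nu Q=|Q|^{2\sigma}Q,\qquad \nu:=\sigma H(Q)/\Ms>0,
\]
holds when tested against such functions. Against functions of the opposite parity, both sides vanish. Thus $e^{i\nu t}Q$ solves \eqref{eq:nls}.

By \eqref{eq:energy-Q} with $\lambda=1$, we have $E(sQ)<0$ for every $s>1$. Theorem~\ref{thm:main} applies to $sQ$ when $s$ is close to one, and $sQ\to Q$ in $X$ as $s\downarrow1$.
\end{proof}

\appendix

\section{Local theory and the virial identity in the energy space}
\label{app:local}

We prove Proposition~\ref{prop:local} by standard arguments; compare \cite{Cazenave}. Constants may now depend on $\mu$. Write $F(u)=|u|^{2\sigma}u$. Let $\Pi_n$ be the Fourier multiplier with symbol $\psi(\xi/n)$, where $\psi\in C_c^\infty(\R^N)$ is real, even and equal to one near the origin. These operators are uniformly bounded on $L^a$ and converge strongly to the identity there for $1\le a<\infty$.

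\medskip
\noindent\emph{Step 1: Existence and uniqueness.} Let $I$ be a compact interval containing $0$. By \eqref{eq:embedding},
\[
\|e^{-itL}u_0\|_{L^q(I\times\R^N)}\lesssim|I|^{1/q}\|u_0\|_X.
\]
With norms taken over $I\times\R^N$, H\"older's inequality gives
\begin{equation}
\|F(u)-F(v)\|_{L^{q'}}\lesssim\big(\|u\|_{L^q}^{2\sigma}+\|v\|_{L^q}^{2\sigma}\big)\|u-v\|_{L^q}.
\label{eq:lipschitz}
\end{equation}
Suppose that $|I|$ is small in terms of $\|u_0\|_X$. By the Strichartz estimates, the Duhamel map is then a contraction on a small ball of $L^q(I\times\R^N)$. Its fixed point $u$ belongs to $C(I;L^2)$. Estimate \eqref{eq:lipschitz} on short subintervals gives uniqueness in $C(I;L^2)\cap L^q(I\times\R^N)$, a class that contains $C(I;X)$.

\medskip
\noindent\emph{Step 2: Regularity and conservation laws.} The same contraction solves
\[
i\partial_tu_n=Lu_n-\Pi_nF(\Pi_nu_n),\qquad u_n(0)=u_0,
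\]
and $u_n\to u$ in $C(I;L^2)\cap L^q(I\times\R^N)$. The high frequencies of $u_n$ evolve linearly, and the low frequencies solve a Hamiltonian ordinary differential equation. Hence $u_n\in C(I;X)$, and it conserves the mass and the quantity
\[
\frac12\sum_j\int e_j(u_n)\,dx-\frac1q\|\Pi_nu_n\|_{L^q}^q.
\]

By Duhamel's formula, $\sup_{t\in I}\|u_n(t)-u_0\|_{L^2}$ is small, uniformly in $n$, when $|I|$ is small in terms of $\|u_0\|_X$. By \eqref{eq:GN},
\[
\|\Pi_nu_n(t)\|_{L^q}^q\lesssim\|u_0\|_{L^q}^q+\|u_n(t)-u_0\|_{L^2}^{2\sigma}\big(H(u_n(t))+H(u_0)\big).
\]
It follows that $(u_n)$ is bounded in $C(I;X)$. Therefore $u$ is bounded and weakly continuous in $X$. Again by \eqref{eq:GN}, $u_n\to u$ in $C(I;L^q)$. We conclude that $M(u(t))=M(u_0)$ and $E(u(t))\le E(u_0)$ on $I$.

Restarting from other times and using uniqueness, we obtain the reverse inequality between nearby times. Thus the energy is constant, and weak continuity improves to $u\in C(I;X)$. The length of $I$ depends only on $\|u_0\|_X$ and $\mu$, which gives the blow-up alternative.

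\medskip
\noindent\emph{Step 3: Space-time integrability of the gradient.} Divide a compact subinterval $I$ of the lifespan into finitely many intervals $J$ on which $\|u\|_{L^q(J\times\R^N)}$ is small. Every translate of $u$ is a solution. By \eqref{eq:lipschitz} and the Strichartz estimates, for $t_0\in J$ and $z\in\R^N$,
\[
\|u(\cdot,\cdot+z)-u\|_{L^q(J\times\R^N)}\lesssim\|u(t_0,\cdot+z)-u(t_0)\|_{L^2}\le|z|\,\|\nabla u(t_0)\|_{L^2}.
\]
Hence $\nabla u\in L^q(I\times\R^N)$.

\medskip
\noindent\emph{Step 4: The virial identity.} Let $\langle f,g\rangle=\int f\overline g\,dx$, and introduce the skew-symmetric operator
\[
\Gamma:=\nabla_j\phi\cdot\nabla_j+\tfrac12\Delta_j\phi.
\]
The function $v=\Pi_nu$ belongs to $C^1(I;H^s)$ for every $s$, and $i\partial_tv=Lv-\Pi_nF(u)$. Since $\Gamma$ commutes with $L_i$ for $i\ne j$,
\begin{equation}
\frac d{dt}\operatorname{Im}\int\overline v\,\nabla_j\phi\cdot\nabla_jv\,dx=\langle[L_j,\Gamma]v,v\rangle-2\operatorname{Re}\langle\Gamma v,\Pi_nF(u)\rangle.
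\label{eq:regularized}
\end{equation}
As in \cite[Lemma 3.1]{BL}, we compute
\[
\mathcal B:=[\Delta_j,\Gamma]=2\partial_a\phi_{ab}\partial_b+\tfrac12\Delta_j^2\phi,\qquad
[\Delta_j^2,\Gamma]=2\partial_c\mathcal B\partial_c+[\partial_c,[\partial_c,\mathcal B]].
\]
These formulas give $\langle[L_j,\Gamma]v,v\rangle=\mathcal K^{(j)}(\phi,v)$.

Integrate \eqref{eq:regularized} in time and let $n\to\infty$. The quadratic terms converge because $v\to u$ in $C(I;X)$. By Step~3, $\Gamma v\to\Gamma u$ in $L^q(I\times\R^N)$, while $\Pi_nF(u)\to F(u)$ in $L^{q'}(I\times\R^N)$. Finally, $|u(t)|^q\in W^{1,1}$ for almost every $t$, so
\[
2\operatorname{Re}\langle\Gamma u,F(u)\rangle=\int\Big(\frac2q\nabla_j\phi\cdot\nabla_j|u|^q+\Delta_j\phi\,|u|^q\Big)dx=\frac\sigma{\sigma+1}\int\Delta_j\phi\,|u|^q\,dx.
\]
This proves \eqref{eq:virial}. \hfill$\square$

\end{document}
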